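# The optimal order of the paving size of a subfactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any $k$ elements of a II$_1$ factor $M$ can be simultaneously $\varepsilon$-paved over a finite index subfactor $N$ with at most $\min\{180\sqrt{k[M:N]}\,\varepsilon^{-1},\,20\varepsilon^{-2}\}$ projections. This improves Popa's bound, of order $[M:N]\varepsilon^{-4}$, and it is optimal up to a universal constant for all values of $k$, $\varepsilon$ and the index. We also show that the paving size of a subfactor is not determined by its index.

## Introduction

By a theorem of Popa ([P97]), if $N\subset M$ are II$_1$ factors and $[M:N]<\infty$, then the averages of the conjugates of any $x\in M$ by unitaries of $N$ come arbitrarily close to $E_{N'\cap M}(x)$ in operator norm. He made this quantitative in ([P22]), showing that every finite subset of $M$ can be $\varepsilon$-paved by $\lceil16\varepsilon^{-2}\rceil\cdot\lceil4[M:N]\varepsilon^{-2}\rceil$ projections of $N$. The lower bound found there is $\varepsilon^{-1}$.

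Section 2 of ([P22]) asks for the true order of the number $\mathrm n_k(N\subset M;\varepsilon)$ of projections needed for $k$ self-adjoint elements, notably for $k=1$ and $k=\infty$. It also asks whether this number depends only on the index. We answer both questions. The upper bound is the following:

**Theorem.** *Let $N\subset M$ be an inclusion of $\mathrm{II}_1$ factors of finite index, $F\subset M$ a non-empty finite set and $0<\varepsilon\le1$.*

$1^\circ$ *There is a partition of $1$ with*
$$r\le\min\Big\{180\sqrt{|F|\,[M:N]}\;\varepsilon^{-1},\ 20\,\varepsilon^{-2}\Big\}$$
*projections $e_1,\dots,e_r\in N$ such that*
$$\Big\|\sum_{i=1}^re_ixe_i-E_{N'\cap M}(x)\Big\|\le\varepsilon\,\|x-E_{N'\cap M}(x)\|,\qquad\forall x\in F.$$

$2^\circ$ *Assume that $E_{N'\cap M}(F)=\{0\}$, $\sum_{x\in F}x^*x\le1$ and $\sum_{x\in F}xx^*\le1$. Then, however large $F$ is, a partition with $r\le180\sqrt{[M:N]}\,\varepsilon^{-1}$ projections in $N$ achieves $\|\sum_ie_ixe_i\|\le\varepsilon$, $\forall x\in F$.*

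Only the constants can be improved in $1^\circ$. Indeed, we show in Corollary 2.3 that for every finite value $d$ of the index, every $1\le k\le\infty$ and every $0<\varepsilon\le1$,
$$\tfrac1{24}\min\{\sqrt{kd}\,\varepsilon^{-1},\varepsilon^{-2}\}\ \le\sup_{[M:N]=d}\mathrm n_k(N\subset M;\varepsilon)\ \le\ 180\min\{\sqrt{kd}\,\varepsilon^{-1},\varepsilon^{-2}\}.$$
The same holds for averaging by arbitrary unitaries. For each fixed inclusion, the order as $\varepsilon\to0$ is exactly $\varepsilon^{-1}$ if $k<\infty$, and exactly $\varepsilon^{-2}$ if $k=\infty$. On the other hand, two inclusions with the same index can have paving sizes whose ratio is arbitrarily large (Proposition 2.5).

The main point is the bound of order $\varepsilon^{-1}$. The bound of order $\varepsilon^{-2}$ comes from a partition that is free from $F$, as in ([PV15], [P22]). For $N=M$, a bound of that order also follows from Robert's selflessness theorem ([R26]). But a free partition of size $n$ reduces even the Hilbert norm by no more than a factor $\sqrt n$, so it cannot give $\varepsilon^{-1}$. For comparison, paving $k$ matrices over the diagonal algebra has order $k\varepsilon^{-2}$ ([RS17]). When $N=M$ there are also exact pavings, whose size depends on the elements ([WFY23]).

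For the proof, we fix a partition $p_1,\dots,p_n$ in $N^\omega$ and rotate $F$ by a long sequence of unitaries $\exp(\mathrm ihH)$, with $h$ small and each $H\in N^\omega$ semicircular over everything constructed before it. The second order term of a rotation pulls $\sum_ip_ixp_i$ towards $0$, while the first order term adds a noise, of size $n^{-1/2}$ when $H$ is free. We damp the covariance of $H$ in the directions that produce the noise, and then renormalize it so that the pull is unchanged. This brings the noise down to $\sqrt{|F|[M:N]}/n$. A resolvent estimate gives a norm bound of the same size, up to an error that is small in $\|\ \|_2$. That error is removed by adding $O(\varepsilon^{-1})$ projections.

Several of these ideas come from elsewhere. The undamped process is a discrete form of Voiculescu's liberation process ([V99]). Random walks with constrained covariance are a standard tool in discrepancy theory ([B10], [LM15]), where they have also been combined with free probability ([K26]). Our resolvent estimate joins the factorization behind Lehner's norm formula ([L99]) to a barrier argument in the spirit of ([BSS12]).

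## 1. Proof of the Theorem

We write $d=[M:N]$ and $B=N'\cap M$, a finite dimensional algebra. Let $\mathbf N=N^\omega\subset\mathbf M=M^\omega$ be the tracial ultrapowers along a free ultrafilter on $\mathbb N$. Then $\mathbf N'\cap\mathbf M=B$, and
$$E_B(a)=\tau(a)1,\qquad E_B(az)=E_B(za),\qquad\forall a\in\mathbf N,\ z\in\mathbf M.$$

Call a finite set $F\subset M$ *almost $(n,\rho)$-pavable* if for every $\delta>0$ there are a partition of $1$ with projections $p_1,\dots,p_n\in N$ and elements $y_x\in M$ such that $\|y_x\|\le\rho$ and $\|\sum_ip_ixp_i-y_x\|_2<\delta$, $\forall x\in F$. By taking representing sequences, it suffices to find the $p_i$ in $\mathbf N$ and the $y_x$ in $\mathbf M$.

We first show that passing to a true paving has only an additive cost. The Fourier projections below are those of (Lemma 1.3 in [P22]); see ([W26], [Be26]) for related uses.

**Lemma 1.1.** *Let $F\subset(M)_1$ be almost $(n,\rho)$-pavable, with $\rho>0$, and let $m\ge1$. There is a partition of $1$ with at most $n+m$ projections $e_i\in N$ such that $\|\sum_ie_ixe_i\|\le\rho+1/m$, $\forall x\in F$.*

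*Proof.* Suppose $f_0,\dots,f_{m-1}\in N$ are mutually orthogonal equivalent projections. Choose $v_a\in N$ with $v_a^*v_a=f_0$ and $v_av_a^*=f_a$, and put $w_l=m^{-1/2}\sum_a\exp(2\pi\mathrm ila/m)v_a$. The $m$ projections $f_l'=w_lw_l^*$ form a partition of $\sum_af_a$. If $f_axf_b=0$ for $a\ne b$, then $w_l^*xw_l=\frac1m\sum_av_a^*xv_a$, so
$$\|f_l'xf_l'\|\le\frac1m\sum_a\|f_axf_a\|.\tag1$$

For a projection $g\in M$, let $\bar g\in N$ be the support of $E_N(g)$. Then $g\le\bar g$, because $\tau(g(1-\bar g))=0$. Also $\tau(\bar g)\le d\,\tau(g)$, by (Lemma 1.4 in [P22]).

Choose $\rho'>\rho$ with $\rho'\le\rho+1/m$ and $(m-1)\rho'\le m\rho$. Take $p_i,y_x$ as in the definition, for a small $\delta$, with $\tau(p_1)\ge1/n$. Let $g_x$ be the spectral projection of $|\sum_ip_ixp_i|$ for the interval $(\rho',\infty)$. Then $\rho'\|g_x\|_2\le\rho\|g_x\|_2+\delta$. Put $g=\bigvee_xg_x$ and $q=\bar g$. The projection $q$ commutes with the $p_i$, and $\tau(q)\le d|F|\delta^2(\rho'-\rho)^{-2}$. The projections $p_i'=p_i(1-q)$ satisfy $\|p_i'xp_i'\|\le\rho'$, $\forall x\in F$.

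Let $f_0=q$. Choose successively projections $f_1,\dots,f_{m-1}\le p_1'$ in $N$, of trace $\tau(q)$, with $f_a$ orthogonal to $\bar l$ whenever $l$ is the left support of some $zf_b$, $z\in F\cup F^*\cup\{1\}$, $b<a$. These $\bar l$ have total trace at most $m(2|F|+1)d\,\tau(q)$, so the choice is possible when $\delta$ is small enough.

The $f_a$ are then mutually orthogonal, and $f_axf_b=0$ for $a\ne b$, $x\in F$. By (1),
$$\|f_l'xf_l'\|\le\frac{1+(m-1)\rho'}m\le\rho+\frac1m.$$
The required partition consists of $p_1'-\sum_{a\ge1}f_a$, $p_2',\dots,p_n'$ and the $f_l'$. $\square$

Next we need a weighted form of the Pimsner–Popa inequality $y\le d\,E_N(y)$, $y\in M_+$ (Proposition 2.1 in [PP83]).

**Lemma 1.2.** *There is $w\in B_+$ such that $T(y)=E_{\mathbf N}(wy)$ is a positive map with $T(1)=2d$ and*
$$y\le T(y),\qquad fyf\le\tau(f)\,T(y)$$
*for every $y\in\mathbf M_+$ and every minimal projection $f\in B$.*

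*Proof.* It suffices to treat $y\in M_+$. For $b\in B_+$, the map $y\mapsto E_N(by)=E_N(b^{1/2}yb^{1/2})$ is positive. Put $d_f=[fMf:Nf]$, and define a central element $w_0\in B$ by $w_0f=d_f\tau(f)^{-2}f$ for all minimal $f$. Jones' local index formula ([J82]) says that $\sum_fd_f/\tau(f)=d$, the sum being over a partition of $1$ with minimal projections of $B$. Hence $\tau(w_0)=d$.

Let $w=d+w_0$. Then $T(1)=2d$ and $y\le dE_N(y)\le T(y)$. The trace preserving expectation of $fMf$ onto $Nf$ is $z\mapsto\tau(f)^{-1}E_N(z)f$. So the Pimsner–Popa inequality for $Nf\subset fMf$ gives
$$fyf\le d_f\tau(f)^{-1}E_N(fy)=\tau(f)E_N(w_0fy)\le\tau(f)T(y).\qquad\square$$

The following lemma will provide the covariance of our steps. Let $Q\subset A$ be tracial von Neumann algebras and $\mathcal A=A\otimes_{\min}A^{op}$. Denote by $E_1=E_Q\otimes\mathrm{id}$ and $E_2=\mathrm{id}\otimes E_{Q^{op}}$ the two commuting conditional expectations on $\mathcal A$. Let $J$ be the conjugate linear $*$-automorphism of $\mathcal A$ given by $J(a\otimes b^{op})=b^*\otimes(a^*)^{op}$. Thus $JE_1J=E_2$.

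**Lemma 1.3.** *If $R\in\mathcal A_+$ satisfies $J(R)=R$ and $\|E_1(R)\|\le1/18$, then there is $C\in\mathcal A_+$ such that*
$$J(C)=C,\qquad E_1(C)=1,\qquad C\le2(1+R)^{-1}.$$

*Proof.* Put $S=(1+R)^{-1/2}$ and $X=1-S$. For $v>1$ we have
$$\frac{(1-v^{-1})^2}{v^2-1}=\frac{v-1}{v^2}\cdot\frac1{v+1}\le\frac18,$$
so $X^2\le R/8$. Therefore $\|E(X^2)\|\le1/144$ for each $E\in\{E_1,E_2,E_1E_2\}$. Since $Z-SZS=XZ+SZX$, the Cauchy–Schwarz inequality for $E$ gives $\|E(Z-SZS)\|\le\|Z\|/6$, $\forall Z\in\mathcal A$. It follows that the linear map
$$\Gamma(Z)=(E_1+E_2-E_1E_2)(Z-SZS)$$
has norm at most $1/2$. It commutes with $J$ and with the adjoint.

Thus $Z=\sum_{j\ge0}\Gamma^j(1)$ is self-adjoint and $J$-invariant, and $\|Z-1\|\le1$, that is, $0\le Z\le2$. Applying $E_1$ to the equation $Z=1+\Gamma(Z)$ gives $E_1(SZS)=1$. Take $C=SZS$. $\square$

We now recall Popa's free independence theorem ([P92]; Theorem 0.1 in [P13]) in the form we need. If $D\subset\mathbf M$ is a separable von Neumann subalgebra containing $B$, then $\mathbf N$ contains a diffuse abelian algebra, and hence a semicircular element $s$ of variance $1$, such that $D$ and $B\vee\{s\}''$ are free with amalgamation over $B$.

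Put $\tilde D=D\vee\{s\}''$. The Fock model of an operator valued semicircular element ([S99]) identifies $L^2(\tilde D)$ with $\bigoplus_{j\ge1}L^2(D)^{\otimes_Bj}$, in such a way that the creation operator $\ell\xi=1\otimes\xi$ satisfies
$$s=\ell+\ell^*,\qquad e_D\ell=0,\qquad\ell^*z\ell=E_B(z),\quad\forall z\in D.\tag2$$
Here $e_D$ is the projection onto $L^2(D)$. It commutes with $D$, and $e_Dze_D=E_D(z)e_D$ for $z\in\tilde D$.

Call a von Neumann subalgebra $P\subset\mathbf M$ *admissible* if it is separable, contains $B$, and satisfies $E_{\mathbf N}(P)\subset P$. In this case $E_P$ commutes with $E_{\mathbf N}$. Any separable subalgebra is contained in an admissible one, obtained by repeatedly adjoining images under $E_{\mathbf N}$. Conjugation by a unitary of $\mathbf N$ preserves admissibility.

Given $\Lambda>0$ and a partition of $1$ with projections $p_1,\dots,p_n\in\mathbf N$ of trace $1/n$, we put
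$$\Phi(z)=\sum_ip_izp_i,\qquad\nu(z)=n\max_i\|E_B(p_iz)\|,\qquad\sigma=\frac{34\sqrt{d\Lambda}}n.$$
Since $E_B(p_iz)=E_B(p_izp_i)$, the seminorm $\nu$ is monotone on $\mathbf M_+$. Also $\nu(1)=1$, and $\nu\circ E_D=\nu$ if $D$ contains $B$ and the $p_i$.

**Lemma 1.4.** *Let $P\subset D$ be admissible, with $p_i\in D$ and $E_P(p_i)\le2/n$ for all $i$. Let $F\subset P$ be a finite set of self-adjoint elements with $\sum_{x\in F}x^2\le\Lambda$. With $\tilde D$ as above, there is $H=H^*\in\tilde D\cap\mathbf N$ such that:*

(a) *$\|H\|\le2$, $E_D(H)=0$, and $E_D(HzH)=E_B(z)$, $\forall z\in P$.*

(b) *For each $x\in F$ one has $\Phi(\mathrm i[H,x])=K+K^*$, where $K\in\mathcal B(L^2\tilde D)$ satisfies $e_DK=0$ and $K^*zK\le\sigma^2\nu(z)$ for all $z\in D_+$ commuting with $p_1,\dots,p_n$.*

*Proof.* Put $Q=P\cap\mathbf N$, $A=D\cap\mathbf N$, and
$$\beta=\frac n{144\,d\Lambda},\qquad r_i=\beta\sum_{x\in F}T(xp_ix)\in A_+,\qquad c_i=(1+r_i)^{-1}.$$
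Then $\sum_ir_i\le2\beta d\Lambda$. Since $E_P$ commutes with $E_{\mathbf N}$ and $w\in P$, we also have
$$E_Q(r_i)=\beta\sum_xT(xE_P(p_i)x)\le4\beta d\Lambda/n.$$
Hence the $J$-invariant element $R=\sum_i(r_i\otimes p_i^{op}+p_i\otimes r_i^{op})$ satisfies $E_1(R)\le8\beta d\Lambda/n=1/18$. Let $C$ be given by Lemma 1.3. As inversion reverses order,
$$C\le2\sum_ip_i\otimes c_i^{op},\qquad C\le2\sum_ic_i\otimes p_i^{op}.\tag3$$

For $z\in D$, define $\eta_z:\mathcal A\to D$ by $\eta_z(a\otimes b^{op})=E_B(za)b$. This map is bounded: since $\dim B<\infty$, it is a finite sum of slice maps multiplied by elements of $B$. For a finite sum $W=\sum_ja_j\otimes b_j^{op}\in\mathcal A$, put $L_W=\sum_ja_j\ell b_j$. Using (2) and $a_j,b_j\in\mathbf N$, we get
$$L_W^*zL_W=\sum_{j,l}E_B(za_la_j^*)\,b_j^*b_l=\eta_z(WW^*).\tag4$$
Taking $z=1$ shows that $\|L_W\|\le\|W\|$. So $L_W$ is defined by continuity for all $W\in\mathcal A$, and (4) still holds. In particular, $\eta_z$ is a positive map when $z\ge0$.

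For finite sums we have $L_W+L_{J(W)}^*=\sum_ja_jsb_j$. Hence $L_W+L_{J(W)}^*\in\tilde D\cap\mathbf N$ for all $W\in\mathcal A$. Since $J(C^{1/2})=C^{1/2}$, we may take
$$L=L_{C^{1/2}},\qquad H=L+L^*\in\tilde D\cap\mathbf N.$$

If $z\in P$ and $a\in A$, then $E_B(za)=E_B(zE_Q(a))$. So $L^*zL=\eta_z(E_1(C))=E_B(z)$ for $z\in P$. In particular $L$ is an isometry and $\|H\|\le2$. Since $e_DL=0$, we have $e_DHe_D=0$ and $e_DHzHe_D=e_DL^*zLe_D$ for $z\in P$. This proves (a).

For (b), put $K=\mathrm i\sum_ip_i(Lx-xL)p_i$. Then $K+K^*=\Phi(\mathrm i[H,x])$ and $e_DK=0$. Let $z\in D_+$ commute with the $p_i$, and write $z_i=zp_i$. We have
$$K^*zK\le2\sum_i\big(p_ixL^*z_iLxp_i+p_iL^*xz_ixLp_i\big).\tag5$$
By Lemma 1.2, $xp_ix\le r_i/\beta$, and $fxp_ixf\le\tau(f)r_i/\beta$ for every minimal projection $f\in B$. As $f$ commutes with $c_i$, it follows that
$$\|c_i^{1/2}xp_i\|^2\le1/\beta,\qquad\|fc_i^{1/2}xp_i\|^2\le\tau(f)/\beta.\tag6$$

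The first inequality in (3) gives $L^*z_iL\le2E_B(z_i)c_i\le2n^{-1}\nu(z)c_i$. So by (6),
$$p_ixL^*z_iLxp_i\le\frac{2\nu(z)}{n\beta}\,p_i.$$
The second inequality in (3) gives $p_iL^*xz_ixLp_i\le2E_B(xz_ixc_i)p_i$. With $v=fc_i^{1/2}xp_i$, (6) yields
$$\tau\big(fE_B(xz_ixc_i)\big)=\tau(vz_iv^*)\le\tau(f)\tau(z_i)/\beta.$$
This holds for every minimal $f$, so the positive element $E_B(xz_ixc_i)$ is at most $\tau(z_i)/\beta\le\nu(z)/(n\beta)$. Substituting both estimates in (5), we obtain
$$K^*zK\le\frac{8\nu(z)}{n\beta}=\frac{1152\,d\Lambda}{n^2}\,\nu(z)\le\sigma^2\nu(z).\qquad\square$$

**Lemma 1.5.** *Let $G\in D_+$ be invertible. Suppose that $\Delta\in\tilde D$ acts on $L^2(\tilde D)$ as $K+K^*$, where $e_DK=0$. If $\gamma>\|K^*GK\|$, then $V=G^{-1}+\gamma-\Delta$ is positive and invertible, and $E_D(V^{-1})\le G$.*

*Proof.* The first assertion follows from
$$V=(1-GK)^*G^{-1}(1-GK)+(\gamma-K^*GK).$$
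Since $G^{-1}\ge e_DG^{-1}e_D$ and $e_D(1-GK)=e_D$, this identity also gives $V\ge G^{-1}e_D$. Hence $\|V^{-1/2}G^{-1/2}e_D\|\le1$, which means that $G^{-1/2}E_D(V^{-1})G^{-1/2}\le1$. $\square$

**Lemma 1.6.** *Let $F\subset(M)_1$ be a finite set of self-adjoint elements with $E_B(F)=\{0\}$ and $\sum_{x\in F}x^2\le\Lambda$. Then $F$ is almost $(n,68\sqrt{d\Lambda}/n)$-pavable for every $n\ge1$.*

*Proof.* Take an admissible $P_0\supset F$. Let $p_1,\dots,p_n\in\mathbf N$ be a partition of $1$ with spectral projections, of trace $1/n$, of a semicircular element free from $P_0$ over $B$. Then $E_{P_0}(p_i)=1/n$. Let $D_0$ be an admissible algebra containing $P_0$ and the $p_i$. Fix $0<h\le1/(11n)$ and put $v_0=1$.

We construct recursively unitaries $v_t\in\mathbf N$ and increasing admissible algebras $D_t\supset P_t:=v_tP_0v_t^*$ such that
$$\|E_{P_t}(p_i)-1/n\|\le11h,\qquad\forall i.\tag7$$
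Given these at time $t$, (7) allows us to apply Lemma 1.4 to $P_t\subset D_t$ and the set $v_tFv_t^*$. Let $H_t$ be the resulting element. Put $u_t=\exp(\mathrm ihH_t)$ and $v_{t+1}=u_tv_t$, and choose an admissible $D_{t+1}\supset\tilde D_t$.

To check (7) at time $t+1$, write $\mathcal L_t(z)=\frac12[H_t,[H_t,z]]$. Since $\|H_t\|\le2$, Taylor's formula gives
$$\big\|u_t^{\pm1}zu_t^{\mp1}-z\mp\mathrm ih[H_t,z]+h^2\mathcal L_t(z)\big\|\le\frac{(4h)^3}6\|z\|\le11h^3\|z\|.\tag8$$
By Lemma 1.4(a),
$$E_{D_t}(\mathcal L_t(z))=z-E_B(z),\qquad\forall z\in P_t.\tag9$$
Thus for $z\in P_t$ we have $\tau(z\mathcal L_t(p_i))=\tau(\mathcal L_t(z)p_i)=\tau(z(p_i-1/n))$. In other words, $E_{P_t}(\mathcal L_t(p_i))=E_{P_t}(p_i)-1/n$. Moreover $E_{P_t}([H_t,p_i])=0$, because $E_{D_t}(H_t)=0$. Since $E_{P_{t+1}}(p_i)=u_tE_{P_t}(u_t^*p_iu_t)u_t^*$, (8) gives
$$\|E_{P_{t+1}}(p_i)-1/n\|\le(1-h^2)11h+11h^3=11h.$$
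So the construction continues for all $t$.

Now fix $x\in F$, write $x_t=v_txv_t^*$, and define
$$y_0=0,\qquad y_{t+1}=(1-h^2)y_t+h\,\Phi(\mathrm i[H_t,x_t]).$$
Each $y_t$ is a self-adjoint element of $D_t$ commuting with the $p_i$.

We first show that $\|y_t\|\le2\sigma$. Fix $\lambda>2\sigma$. We prove by induction that $\lambda-y_t$ is positive and invertible, with $\nu((\lambda-y_t)^{-1})\le1/\sigma$. This is clear for $t=0$. Assume it for $t$. By convexity of the inverse function,
$$G:=\big((1-h^2)(\lambda-y_t)+h^2\sigma\big)^{-1}\le(1-h^2)(\lambda-y_t)^{-1}+h^2/\sigma,$$
so $\nu(G)\le1/\sigma$. If $K$ is given by Lemma 1.4(b) for $x_t$, then
$$\|(hK)^*G(hK)\|\le h^2\sigma<\gamma:=h^2(\lambda-\sigma).$$
Lemma 1.5 therefore applies to $V=G^{-1}+\gamma-h(K+K^*)=\lambda-y_{t+1}$. It shows that $V$ is positive and invertible, with
$$\nu(V^{-1})=\nu(E_{D_t}(V^{-1}))\le\nu(G)\le1/\sigma.$$
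This completes the induction, so $y_t\le2\sigma$. The same argument with $-K$ gives $-y_t\le2\sigma$.

It remains to compare $y_t$ with $\Phi(x_t)$. Put $\zeta_t=x_t-\mathcal L_t(x_t)\in D_{t+1}$. Then $\|\zeta_t\|\le9$, and $E_{D_t}(\zeta_t)=E_B(x_t)=0$ by (9). So the $\zeta_t$ are mutually orthogonal in $L^2$. By (8),
$$x_{t+1}=(1-h^2)x_t+\mathrm ih[H_t,x_t]+h^2\zeta_t+\xi_t,\qquad\|\xi_t\|\le11h^3.$$
Consequently,
$$\Phi(x_t)-y_t=\Phi\Big((1-h^2)^tx+\sum_{j<t}(1-h^2)^{t-1-j}(h^2\zeta_j+\xi_j)\Big).$$
Using orthogonality for the $\zeta_j$ and the triangle inequality for the $\xi_j$, we get
$$\|\Phi(x_t)-y_t\|_2\le(1-h^2)^t+9h+11h.$$
Taking $h$ small and then $t$ large makes this as small as we like, for all $x\in F$ at once. The partition $\{v_t^*p_iv_t\}_i$ and the elements $v_t^*y_tv_t$ show that $F$ is almost $(n,2\sigma)$-pavable. $\square$

*Proof of the Theorem.* Let $F\subset(M)_1$ satisfy $E_B(F)=\{0\}$ and $\frac12\sum_{x\in F}(x^*x+xx^*)\le\Lambda$, where $\Lambda\ge1$. Lemma 1.6 applies to the real and imaginary parts of the elements of $F$, so $F$ is almost $(n,136\sqrt{d\Lambda}/n)$-pavable. Take
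$$n=\lceil170\sqrt{d\Lambda}\,\varepsilon^{-1}\rceil,\qquad m=\lceil5\varepsilon^{-1}\rceil.$$
Lemma 1.1 gives a partition with at most $n+m\le180\sqrt{d\Lambda}\,\varepsilon^{-1}$ projections such that $\|\sum_ie_ixe_i\|\le4\varepsilon/5+\varepsilon/5$, $\forall x\in F$. With $\Lambda=1$ this is $2^\circ$.

In $1^\circ$, discard the elements of $F\cap B$ and replace each remaining $x$ by $(x-E_B(x))/\|x-E_B(x)\|$. The choice $\Lambda=|F|$ gives the first bound.

For the second bound, take $P_0\supset F$ and the free partition $p_1,\dots,p_n$ as at the start of the proof of Lemma 1.6. In the Hilbert space of the amalgamated free product, let $e$ be the projection onto the closed span of the reduced words that begin in $P_0\ominus B$. Then $ep_ie=e/n$, and $x=ex+(1-e)xe$ for $x\in F$. Hence $\|p_ixp_i\|\le2\|ep_i\|=2/\sqrt n$ (cf. Lemma 1.1 in [P22]). So $F$ is almost $(n,2/\sqrt n)$-pavable. Now apply Lemma 1.1 with $n=\lceil16\varepsilon^{-2}\rceil$ and $m=\lceil2\varepsilon^{-1}\rceil$, noting that $n+m\le20\varepsilon^{-2}$. $\square$

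## 2. Further remarks

**Definition 2.1** ([P22]). For $k<\infty$, let $\mathrm n_k(N\subset M;\varepsilon)$ be the least $r$ such that every set $F$ of at most $k$ self-adjoint elements of $M$ satisfies the norm inequality in $1^\circ$ of the Theorem for some partition with at most $r$ projections in $N$. For $k=\infty$, all finite sets $F\subset M$ are allowed. The numbers $\mathrm D_k(N\subset M;\varepsilon)$ are defined in the same way, with averages $\frac1r\sum_{i=1}^ru_ixu_i^*$, $u_i\in\mathcal U(N)$, in place of pavings. A paving by $r$ projections is an average over the powers of a unitary of period $r$, so $\mathrm D_k\le\mathrm n_k$.

Our lower bounds start from the observation in (Lemma 2.4 of [P22]) that a small projection is hard to average. We amplify it by an orthogonal matrix with small entries, as in the Hadamard lower bound for discrepancy (see [Sp85]).

**Lemma 2.2.** *Let $N_1\subset N$ be a $\mathrm{II}_1$ subfactor and $e\in N_1'\cap M$ a projection such that $E_B(qe)=\lambda\tau(q)1$, $\forall q\in N_1$, where $\lambda>0$. Let $U:M\to M$ be an $N$-bimodular linear map that preserves $\|\ \|_2$. Assume that $y=\lambda^{-1/2}U(e)$ is self-adjoint and $\|y\|\le\kappa$. Then for all finite $k$ and $0<\varepsilon\le1$,*
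$$\mathrm D_k(N\subset M;\varepsilon)\ge\min\Big\{\frac{\sqrt{k/\lambda}}{6\kappa\varepsilon},\ \frac1{16\kappa^2\varepsilon^2}\Big\}.$$

*Proof.* Put $n=\mathrm D_k(N\subset M;\varepsilon)$ and $t=\min\{\lambda/k,1/(2n)\}$. Choose mutually orthogonal projections $q_1,\dots,q_k\in N_1$ of trace $t/\lambda$. The real matrix
$$O_{jl}=k^{-1/2}\big(\cos(2\pi jl/k)+\sin(2\pi jl/k)\big)$$
is orthogonal, and $|O_{jl}|\le\sqrt{2/k}$. By bimodularity $y$ commutes with $N_1$. So the elements
$$x_j=\sum_lO_{jl}\,q_ly=\lambda^{-1/2}\sum_lO_{jl}\,U(q_le),\qquad1\le j\le k,$$
are self-adjoint, with $\|x_j-E_B(x_j)\|\le2\kappa\sqrt{2/k}$. By the definition of $n$, there is an average $\Psi$ of at most $n$ conjugations by unitaries of $N$ such that
$$\sum_j\|(\Psi-E_B)(x_j)\|_2^2\le8\kappa^2\varepsilon^2.$$

The product of two projections has non-negative trace, so $\|\Psi(q_le)\|_2^2\ge t/n$. Hence
$$\|(\Psi-E_B)(q_le)\|_2^2\ge t/n-t^2\ge t/(2n).$$
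The map $U$ commutes with all $\mathrm{Ad}(u)$, $u\in\mathcal U(N)$. It therefore commutes with $\Psi$, and with the projection $E_B$ onto their common fixed vectors. As $U$ and $O$ are isometric,
$$8\kappa^2\varepsilon^2\ge\lambda^{-1}\sum_l\|(\Psi-E_B)(q_le)\|_2^2\ge\frac{kt}{2n\lambda}=\min\Big\{\frac1{2n},\frac k{4\lambda n^2}\Big\}.$$
The stated bound follows, since $\sqrt{32}<6$. $\square$

**Corollary 2.3.** *Put $\mu(a,\varepsilon)=\min\{\sqrt a\,\varepsilon^{-1},\varepsilon^{-2}\}$. The following estimates hold for all $1\le k\le\infty$ and $0<\varepsilon\le1$.*

$1^\circ$ *Every inclusion of $\mathrm{II}_1$ factors of index $d<\infty$ satisfies*
$$\tfrac1{16}\,\mu(k,\varepsilon)\le\mathrm D_k(N\subset M;\varepsilon)\le\mathrm n_k(N\subset M;\varepsilon)\le180\,\mu(kd,\varepsilon).$$

$2^\circ$ *If $M=N\otimes M_m(\mathbb C)$, or if $M=N\rtimes(\mathbb Z/2\mathbb Z)^{2m}$ for an outer action, then $\mathrm D_k(N\subset M;\varepsilon)\ge\frac1{16}\mu(k[M:N],\varepsilon)$.*

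$3^\circ$ *For each finite value $d$ of the Jones index there is an inclusion of hyperfinite $\mathrm{II}_1$ factors of index $d$, independent of $k$ and $\varepsilon$, with $\mathrm D_k(N\subset M;\varepsilon)\ge\frac1{24}\mu(kd,\varepsilon)$.*

*Proof.* The upper bound is the Theorem. For the lower bounds we may assume $k<\infty$, and we use Lemma 2.2 with $\kappa=1$. For $1^\circ$, take $N_1=N$, $e=1$ and $U=\mathrm{id}$.

If $M=N\otimes M_m(\mathbb C)$, write $N=N_1\otimes M_m(\mathbb C)$. Take $e=\frac1m\sum_{a,b}1\otimes e_{ab}\otimes e_{ab}$, and let $U$ be the transposition of the last tensor factor. Then $\lambda=m^{-2}$, and $y$ is the flip of the two matrix factors, a self-adjoint unitary.

If $M=N\rtimes G$ with $G=\mathbb F_2^m\times\mathbb F_2^m$, then $B=\mathbb C$. Take $N_1=N^G$ and $e=|G|^{-1}\sum_gu_g$, so that $\lambda=|G|^{-1}$. Let $U(\sum_gz_gu_g)=\sum_gc_gz_gu_g$, where $c_{(a,b)}=(-1)^{a\cdot b}$. The value of $y$ at the character $(a',b')$ is
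$$2^{-m}\sum_{a,b}(-1)^{a\cdot b+a\cdot a'+b\cdot b'}=\pm1,$$
so $y$ is again a self-adjoint unitary. This proves $2^\circ$.

For $d<4$, part $3^\circ$ follows from $1^\circ$. For $d\ge4$, put $m=\lfloor\sqrt d/2\rfloor\ge\sqrt d/4$. Since $d/m^2\ge4$, the hyperfinite II$_1$ factor $\mathcal R$ has a subfactor $N$ of index $d/m^2$ ([J82]). Then $N\subset\mathcal R\otimes M_m(\mathbb C)$ has index $d$, with $N\otimes M_m(\mathbb C)$ as an intermediate factor. The expectations onto the two relative commutants agree on this intermediate factor, so the lower bound obtained for it persists. That bound is
$$\min\Big\{\frac{m\sqrt k}{6\varepsilon},\frac1{16\varepsilon^2}\Big\}\ge\tfrac1{24}\,\mu(kd,\varepsilon).\qquad\square$$

**Remark 2.4.** The crossed products in $2^\circ$ show that the Theorem is sharp already among irreducible inclusions. In fact, any finite group $G$ acting outerly will do. By (Theorem 1.3 in [AS26]; see also [BB26]), any $l$ contractions in a C$^*$-algebra of dimension $O(l)$ have a signed sum of norm $O(\sqrt l)$. Apply this to the elements $\frac12\sum_{g'\in\{g,g^{-1}\}}u_{g'}$. We get signs $c_g=c_{g^{-1}}$ with $\|\sum_gc_gu_g\|\le\kappa\sqrt{|G|}$, for a universal $\kappa$. By Lemma 2.2 and the Theorem, both $\mathrm D_k$ and $\mathrm n_k$ of $N\subset N\rtimes G$ are then comparable to $\mu(k|G|,\varepsilon)$, with universal constants.

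One might expect the lower bound $c\,\mu(kd,\varepsilon)$ to hold for every inclusion of index $d$. It fails for Jones' locally trivial subfactors.

**Proposition 2.5.** *Let $0<\varepsilon\le1$ and $d\ge10^8\varepsilon^{-3}$. There are two inclusions of hyperfinite $\mathrm{II}_1$ factors of index $d$, one with $\mathrm D_1\le\mathrm n_1\le516\,\varepsilon^{-1}$ and the other with $\mathrm n_1\ge\mathrm D_1\ge\frac1{24}\varepsilon^{-2}$. Thus the index determines neither $\mathrm n_1$ nor $\mathrm D_1$, even up to a universal constant.*

*Proof.* The second inclusion is that of Corollary 2.3, $3^\circ$. For the first, write $d=t^{-1}+(1-t)^{-1}$ with $t<1/2$, so that $t\le2/d$. Let $M=\mathcal R$, let $f\in M$ be a projection of trace $t$, and let $\theta:fMf\to(1-f)M(1-f)$ be an isomorphism. Put $N=\{z+\theta(z)\mid z\in fMf\}$. Then $f\in B$, $fMf=Nf$ and $(1-f)M(1-f)=N(1-f)$. By the local index formula, $[M:N]=d$.

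Let $x=x^*\in(M)_1$ with $E_B(x)=0$. Write
$$x=af+b(1-f)+v+v^*,$$
where $v=fx(1-f)$ and $a,b\in N$ are self-adjoint contractions of trace $0$. The right support of $v$ is $e(1-f)$, for a projection $e\in N$ with $\tau(e)\le2t$.

The Theorem for $N\subset N$ gives a partition $p_1,\dots,p_n\in N$, with $n\le510\varepsilon^{-1}$, such that $\|p_iap_i\|,\|p_ibp_i\|\le\varepsilon/2$. We may assume $\tau(p_1)\ge1/n$. Put $p_i'=p_i\wedge(1-e)$ and $q=1-\sum_ip_i'$. Then $vp_i'=0$, so $\|p_i'xp_i'\|\le\varepsilon/2$. Also $q\ge e$ and $\tau(q)\le2nt$.

Write $vv^*=cf$ with $c\in N$. Split $p_1'=g_1+g_2$ into projections of $N$ that have equal trace and commute with $p_1'cp_1'$. Then $g_2vv^*g_1=0$. Let $q_2\le e$ be the projection of $N$ for which $q_2(1-f)$ is the right support of $g_1v$, and put $q_1=q-q_2$. We get
$$g_jvq_j=0,\qquad vg_j=0,\qquad j=1,2.\tag{10}$$

Let $m=\lceil2\varepsilon^{-1}\rceil\le3\varepsilon^{-1}$. The assumption on $d$ gives $14mn^2t\le1$, and hence
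$$\tau(g_j)\ge\tfrac12(1/n-2t)\ge3m\,\tau(q).$$
So for each $j$ we can set $f_0=q_j$ and choose successively projections $f_1,\dots,f_{m-1}\le g_j$ in $N$, equivalent to $q_j$, with $f_l$ orthogonal to the left supports of $f_{l'}$, $af_{l'}$ and $bf_{l'}$ for $l'<l$. Together with (10), this gives $f_lxf_{l'}=0$ for $l\ne l'$.

By (1), $\sum_lf_l$ splits into $m$ projections that compress $x$ to norm at most $1/m+\varepsilon/2\le\varepsilon$. Do this for $j=1,2$, and keep what remains of the $p_i'$. This is an $\varepsilon$-paving of $x$ with at most $n+2m\le516\varepsilon^{-1}$ projections. $\square$

**Remark 2.6.** We have not tried to optimize the universal constants. Nor do our results determine the dependence on the index for each individual inclusion, where Corollary 2.3, $1^\circ$ leaves a gap of order at most $\sqrt{[M:N]}$. The first inclusion in Proposition 2.5 is not extremal, and we do not know whether $\mathrm n_k(N\subset M;\varepsilon)\ge c\,\mu(k[M:N],\varepsilon)$ holds, with a universal $c>0$, for all irreducible subfactors.

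## References

[AS26] E. Akbas, S. Sra: *An algebraic matrix Spencer theorem*, arXiv:2606.16005.

[BB26] A. S. Bandeira, H. Bölcskei: *Matrix discrepancy for representations of finite groups*, arXiv:2606.12181.

[B10] N. Bansal: *Constructive algorithms for discrepancy minimization*, Proc. 51st IEEE FOCS (2010), 3–10.

[BSS12] J. Batson, D. Spielman, N. Srivastava: *Twice-Ramanujan sparsifiers*, SIAM J. Comput. **41** (2012), 1704–1721.

[Be26] J. Bell: *Selfless nonnuclear crossed products*, arXiv:2609.34011.

[J82] V. F. R. Jones: *Index for subfactors*, Invent. Math. **72** (1983), 1–25.

[K26] T. Kathuria: *A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison–Singer conjecture*, arXiv:2609.18913.

[L99] F. Lehner: *Computing norms of free operators with matrix coefficients*, Amer. J. Math. **121** (1999), 453–486.

[LM15] S. Lovett, R. Meka: *Constructive discrepancy minimization by walking on the edges*, SIAM J. Comput. **44** (2015), 1573–1582.

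[PP83] M. Pimsner, S. Popa: *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. **19** (1986), 57–106.

[P92] S. Popa: *Free independent sequences in type II$_1$ factors and related problems*, Astérisque **232** (1995), 187–202.

[P97] S. Popa: *The relative Dixmier property for inclusions of von Neumann algebras of finite index*, Ann. Sci. École Norm. Sup. **32** (1999), 743–767.

[P13] S. Popa: *Independence properties in subalgebras of ultraproduct II$_1$ factors*, J. Funct. Anal. **266** (2014), 5818–5846.

[P22] S. Popa: *On the paving size of a subfactor*, arXiv:2210.04396.

[PV15] S. Popa, S. Vaes: *On the optimal paving over MASAs in von Neumann algebras*, Contemp. Math. **671** (2016), 199–208.

[RS17] M. Ravichandran, N. Srivastava: *Asymptotically optimal multi-paving*, arXiv:1706.03737.

[R26] L. Robert: *Strict comparison and selflessness*, arXiv:2609.15776.

[S99] D. Shlyakhtenko: *$A$-valued semicircular systems*, J. Funct. Anal. **166** (1999), 1–47.

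[Sp85] J. Spencer: *Six standard deviations suffice*, Trans. Amer. Math. Soc. **289** (1985), 679–706.

[V99] D. Voiculescu: *The analogues of entropy and of Fisher's information measure in free probability theory VI: Liberation and mutual free information*, Adv. Math. **146** (1999), 101–166.

[W26] J. Wang: *A uniform commutator bound in finite von Neumann algebras*, arXiv:2609.16932.

[WFY23] S. Wen, J. Fang, Z. Yao: *On Dixmier's averaging theorem for operators in type II$_1$ factors*, arXiv:2303.10602.
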